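# A quantum pendulum stands inverted below a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact Schrödinger dynamics of an undriven pendulum, with no closure of the moment equations and no semiclassical approximation. We prove that every level, except the lowest of each parity, has exactly one threshold value of the gravitational coupling. The centre of mass lies above the pivot below this value and under the pivot beyond it. Equivalently, each of the Mathieu characteristic values $a_2,a_4,\dots$ and $b_4,b_6,\dots$ has a single critical point for $q>0$, a nondegenerate maximum. States near an inverted level stay inverted for all time, and some oscillate harmonically about the upward vertical. For large quantum numbers the threshold takes a form close to Kapitza's criterion.

## I. Introduction

The stationary states of the pendulum were identified as Mathieu functions by Condon [1], and Doncheski and Robinett [2] studied its wave packets. Gerving et al. [3] observed the dynamics near the unstable position in a spin-1 condensate. Colin de Verdière and Parisse [4] showed that eigenfunctions at a barrier top concentrate there as $\hbar\to0$, and Muñoz Mateo et al. [5] found inverted states of an attractive condensate on a ring. Rotors in an electric field are known to orient first against the field and then along it; see Schmidt and Friedrich [6]. We know of no proof that this reversal happens only once. For a family of quartic oscillators, Helffer and Léautaud [7] proved the analogous statement for the ground state and all sufficiently high levels, and conjectured it for the rest.

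Chawla, Paul and Bhattacharjee [8] argued that quantum fluctuations stabilize the inverted position. They closed the equations for the mean angle $\phi$ and the variance $V=\langle1-\cos(\theta-\phi)\rangle$ by factorization, and found oscillations about $\phi=\pi$ when $V>1$. At $\phi=\pi$, however, $V=1+\langle\cos\theta\rangle$, so $V>1$ puts the centre of mass under the pivot. Their fixed points $(\phi,V)=(0,0.55813)$ and $(\pi,1.44187)$ both have $\langle\cos\theta\rangle=0.44187$. This leaves open when the centre of mass can actually stay above the pivot. We answer this for every level and every value of $\hbar$.

In units of $\hbar^2/2ml^2$, and up to a constant, the Hamiltonian is

$$H=-\frac{d^2}{d\theta^2}-g\cos\theta,\qquad g=\frac{2m^2l^4\omega^2}{\hbar^2}. \tag{1}$$

Its even levels are $E_n^+=a_{2n}(2g)/4$, $n\ge0$, and its odd levels are $E_n^-=b_{2n}(2g)/4$, $n\ge1$. The height of the centre of mass is $h=-\langle\cos\theta\rangle$. In an eigenstate $h=E'(g)$, and we call the level *inverted* if $h>0$. Our results are the following.

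**A)** The levels $E_0^+$ and $E_1^-$ have $h<0$ for all $g>0$. Every other level has exactly one critical point $g_n^\pm>0$, and $E''<0$ there. It is inverted if and only if $0<g<g_n^\pm$.

**B)** Let $u$ be an inverted eigenstate of height $h$, and let a normalized initial state satisfy $|\langle u|\psi\rangle|^2=1-\delta^2$. Then

$$\big|\langle e^{i\theta}\rangle(t)+h\big|\le2\delta\quad\text{for all }t. \tag{2}$$

Conversely, a state whose height stays above a positive constant must populate an inverted level.

**C)** As $n\to\infty$, $g_n^\pm/n^2\to\gamma_*\approx2.153$, a constant given exactly in Eq. (23).

In Section II we derive exact moment relations and locate the possible critical points. In Section III we show that each is a maximum and deduce A), B) and C). We compare with the Kapitza pendulum in Section IV. All the estimates are analytic, and decimal bounds are rounded in the safe direction.

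## II. The Moment System

We fix a level and a coupling $g>0$ with $E'(g)=0$. Our aim is to prove $E''(g)<0$.

We work on $[0,\pi]$ with a real eigenfunction normalized by $\int_0^\pi u^2=1$. At both ends $u'=0$ for an even level and $u=0$ for an odd one. The interior zeros are $\theta_1<\dots<\theta_L$, with $L=n$ for even levels and $L=n-1$ for odd ones. We write

$$x=\cos\theta,\quad s=\sin\theta,\quad Q=E+gx,\quad \varepsilon=E/g,\quad \eta=1/g,\quad \xi=\varepsilon-\eta,$$

so that $u''=-Qu$. We put $\langle f\rangle=\int_0^\pi fu^2$ and $\langle f\rangle_\theta=\int_\theta^\pi fu^2$, and denote by $c$ the cosine of the endpoint $\theta$. The critical condition is $\langle x\rangle=0$.

### Moments

We use hypervirial identities [9] together with positivity, as in the bootstrap treatments of this potential [10]. For any smooth $\varphi$, define

$$W_\varphi=\eta\left[\varphi(u'^2+Qu^2)-\varphi'uu'+\tfrac12\varphi''u^2\right].$$

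Differentiation gives

$$W_\varphi'=(\Lambda\varphi)u^2,\qquad \Lambda\varphi=2(\varepsilon+x)\varphi'-s\varphi+\tfrac12\eta\varphi'''. \tag{3}$$

For $\varphi=sx^k$, $W_\varphi$ vanishes at both ends, so $\langle\Lambda\varphi\rangle=0$. In particular this applies to

$$\ell=\Lambda s=3x^2-1+(2\varepsilon-\eta/2)x,\qquad \ell_1=\Lambda(sx)=5x^3-3x+2\xi(2x^2-1).$$

Taking $k=0,1,2,3$ gives, for $M_j=\langle x^j\rangle$,

$$M_2=\tfrac13,\quad M_3=\tfrac{2}{15}\xi,\quad M_4=\tfrac5{21}-\tfrac4{35}\xi^2+\tfrac17\xi\eta,\quad 9M_5=\tfrac{44}{15}\xi-5\eta-(8\xi-24\eta)M_4. \tag{4}$$

The inequality $\langle(x^2-\frac13-3M_3x)^2\rangle\ge0$ then reads

$$(E-1)\left(E-\tfrac{163}{88}\right)\le\tfrac{25}{33}g^2. \tag{5}$$

Similarly, $\langle(1-x)(x^2-\frac14)^2\rangle\ge0$ reads

$$\tfrac{15}{112}-\tfrac{\xi}{21}-\tfrac{4\xi^2}{35}-\tfrac{32\xi^3}{315}+\eta\left(-\tfrac5{63}+\tfrac\xi7+\tfrac{136\xi^2}{315}\right)-\tfrac{8\xi\eta^2}{21}\ge0 .$$

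For $\eta\le0.116$ the left side decreases in $\xi\ge0.73$. On the line $\xi=0.73+0.7\eta$ it is less than $-0.00125-0.0088\eta+0.0982\eta^2<0$. Hence

$$\varepsilon\le0.73+1.7\eta\qquad\text{if }\eta\le0.116. \tag{6}$$

### Partial moments

Let $Y=\int_0^\theta xu^2$ and $F=W_s=\int_0^\theta\ell u^2$. Both vanish at $0$ and $\pi$, and $Y>0$ in between. For $0<\theta<\pi$ define $\lambda(\theta)$ and $a(\theta)>0$ by

$$\lambda=\frac1Y\int_0^\theta(3x^2-1)u^2=\frac1a-3a,\qquad p(x)=1+\lambda x-3x^2=\frac{(x+a)(1-3ax)}{a}.$$

By $\langle x\rangle=0$ and Eq. (4), $pu^2$ has zero integral over both $[0,\theta]$ and $[\theta,\pi]$. Thus $p$ changes sign on each interval, which means

$$-1<-a<c<\frac1{3a}<1. \tag{7}$$

It follows that $p(c)>0$ and $\lambda'=-p(c)u^2/Y\le0$, so $a$ increases with $\theta$.

Suppose $L\ge1$. We have $F=(\lambda+2\varepsilon-\eta/2)Y$ and $F(\theta_L)=\eta su'^2>0$. Therefore $F>0$ on $(0,\theta_L]$, and $\zeta=Y/F$ is positive and increasing there. Also $x-\zeta\ell=\zeta p$.

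At $\theta_L$ take the weight $w=1-3ax$, which is positive on $[\theta_L,\pi]$. Integrating by parts and using $\langle w(x+a)\rangle_{\theta_L}=0$ gives

$$0<\int_{\theta_L}^\pi wu'^2=g(\varepsilon-a)\langle w\rangle_{\theta_L}-\tfrac32aY .$$

Consequently

$$\tfrac13<a(\theta)<\varepsilon\qquad(0<\theta\le\theta_L). \tag{8}$$

If $\varepsilon<1$, let $\Delta=\arcsin\varepsilon+\arcsin c$ be the distance from $\theta$ to the classical turning point. We claim that

$$\eta\le\Delta^3/\sqrt{60}\qquad(\theta\le\theta_L). \tag{9}$$

It suffices to take $\theta=\theta_L$. The derivative $u'$ must vanish after $\theta_L$ and no later than the turning point. Otherwise $|u|$ and $|u'|$ would both grow up to $\pi$, violating the boundary condition.

Measure $y$ from $\theta_L$. Up to the first zero of $u'$ we have $u(y)=\int\min(y,y')Q(y')u(y')\,dy'$, with $0\le Q\le g(\Delta-y)$. The Hilbert–Schmidt norm of the symmetrized kernel is at least one, so

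$$1\le g^2\int_0^\Delta\!\!\int_0^\Delta\min(y,y')^2(\Delta-y)(\Delta-y')\,dy\,dy'=\frac{g^2\Delta^6}{60}.$$

This is Eq. (9).

### The second derivative

The function $v=\partial_gu$ satisfies $(H-E)v=xu$, and $E''=-2I$ with $I=\int_0^\pi xuv$. The explicit function $v_F=\eta(su'-xu/2)$ obeys the same boundary conditions and satisfies $(H-E)v_F=\ell u$. Integration by parts and Eq. (4) give

$$\int_0^\pi\ell uv=\int_0^\pi xuv_F=0,\qquad \int_0^\pi\ell uv_F=-\tfrac45\eta\xi. \tag{10}$$

For a real parameter $\tau$ put $\chi_\tau=x-\tau\ell$, $v_\tau=v-\tau v_F$ and $\Gamma_\tau=Y-\tau F$. Then $uv_\tau'-u'v_\tau=-\Gamma_\tau$. Hence the function

$$\Psi(\theta,\tau)=\int_\theta^\pi\chi_\tau uv_\tau+\frac{\Gamma_\tau v_\tau}{u}$$

satisfies

$$\partial_\theta\Psi=-\Gamma_\tau^2/u^2,\qquad \Psi(\pi,\tau)=0,\qquad \Psi(0,\tau)=I-\tfrac45\eta\xi\tau^2 .$$

If $L=0$, taking $\tau=0$ gives $I=\int Y^2/u^2>0$.

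If $L\ge1$, put $N(\theta)=\Psi(\theta,\zeta(\theta))$. This is smooth on $(0,\theta_L]$, because the term with $\Gamma_\tau$ drops out. For $\tau=\zeta(\theta_j)$, $\Gamma_\tau$ has a zero of order at least three at $\theta_j$, so $\Psi(\cdot,\tau)$ is continuous there. Monotonicity of $\Psi$ on the first and last nodal intervals gives

$$\Psi(0,\zeta(\theta_1))\ge N(\theta_1),\qquad N(\theta_L)\ge0 .$$

At $\tau=\zeta(\theta)$, Green's identity gives $\int_\theta^\pi(\ell uv_\tau-\chi_\tau uv_F)=-v_\tau F/u$. Since $\zeta'=\chi_\tau u^2/F$, the endpoint terms in $N'$ cancel, leaving

$$N'=-2\zeta'\int_\theta^\pi\chi_\tau uv_F=-\eta\zeta\zeta'U .$$

Here, after one more integration by parts,

$$U=\langle T\rangle_\theta-p(c)su^2,\qquad T=(1-x^2)\frac{dp}{dx}-2xp. \tag{11}$$

Combining these relations we obtain the central inequality

$$-\tfrac12gE''\ \ge\ \tfrac45\,\frac{E-1}{g}\,\zeta(\theta_1)^2+\int_{\theta_1}^{\theta_L}\zeta\zeta'\,U\,d\theta. \tag{12}$$

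It remains to show that $E>1$, and that $U\ge0$ on $[\theta_1,\theta_L]$ when $L\ge2$.

### Lower bounds on the levels

We need four bounds, which do not assume criticality:

$$\begin{aligned}&E_1^+>1\quad(0<g\le3), &&E_2^+>4\quad(0<g\le4),\\ &E_3^->9\quad(0<g\le10), &&E_2^+>6\quad(\sqrt{60}<g\le17.5).\end{aligned} \tag{13}$$

In the cosine or sine basis, $H-\mu$ is tridiagonal with diagonal $k^2-\mu$. Its off-diagonal entries are $-g/2$, except for $-g/\sqrt2$ between $k=0$ and $k=1$.

Let $D_k$ be the pivots of elimination from low indices. Let $R_k=k^2-\mu-g^2/(4R_{k+1})$ be those from high indices. If $(k+1)^2-\mu>g$ and $k^2-\mu>g/2$, diagonal dominance shows that the block starting at $k$ is positive and that $R_k\ge k^2-\mu-g/2$. If the two eliminations meet at index $j$, the remaining pivot is $D_j-g^2/(4R_{j+1})$. It is positive in each of the following cases.

- Even, $\mu=1$, $j=1$: $D_0=-1$, $D_1=g^2/2$ and $R_2\ge3/2$.
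- Even, $\mu=4$, $j=2$: $D_0=-4$, $D_1=g^2/8-3<0$ and $R_3\ge3>|D_1|$.
- Odd, $\mu=9$, $j=3$: $D_1=-8$, $D_2=g^2/32-5<0$ and $R_4\ge7-g^2/44>|D_2|$.
- Even, $\mu=6$, $j=3$: $D_0=-6$, $D_1=g^2/12-5>0$, $D_2=-2-3g^2/(g^2-60)$ and $D_3\ge g^2/20$. Also $R_6\ge21.25$, $R_5>15.39$ and $R_4>5$.

Counting negative pivots proves Eq. (13).

An odd level lies above the even level with the same $L$. Since $E>g/3$ by Eq. (8), the first bound gives $E>1$ at every critical point with $L\ge1$. Equation (12) therefore settles $L=1$.

### Location of the critical points

We now take $L\ge2$ and show that one of two alternatives holds:

$$\begin{aligned}&\text{(i)}\quad \varepsilon\le0.691,\quad \eta\le0.172\,\varepsilon<0.119;\\ &\text{(ii)}\quad\text{the level is odd},\quad 0.691<\varepsilon<0.9,\quad \eta<0.1,\quad \theta_L<2,\quad a(\theta_L)<0.6.\end{aligned} \tag{14}$$

First suppose $\varepsilon\le0.691$. Along any level $E/g$ decreases, because $E-gE'=\int u'^2>0$. The last bound in Eq. (13) then forces $g>\sqrt{60}$. Together with Eq. (8) it gives $E>17.5/3$, which proves (i).

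To go further we use $\varphi=\theta$ in Eq. (3). Define

$$\rho=\tfrac\pi2-\left(\tfrac\pi2-1\right)x^2-x-\theta s,\qquad C_0=\tfrac{\pi+1}3=1.3805\ldots$$

We have $\rho'=x[(\pi-2)s-\theta]$ and $\rho(0)=\rho(\pi/2)=0$, so $\rho\ge0$ on $[0,\pi]$. Equation (3) becomes

$$W_\varphi(\theta)=\left(3+\tfrac{\pi-2}6\lambda\right)Y+\int_0^\theta(2\varepsilon-C_0+\rho)u^2, \tag{15}$$

and at the top of the swing

$$\pi\left[\eta u'(\pi)^2+(\varepsilon-1)u(\pi)^2\right]=2\varepsilon-C_0+\langle\rho\rangle. \tag{16}$$

We write $\vartheta=\pi-\theta$.

*Even levels.* If $\varepsilon<1$, Eq. (16) gives $\varepsilon<C_0/2<0.691$. Suppose instead that $\varepsilon\ge1$. Then $E\ge4$ by Eq. (13), and Eq. (5) gives $\varepsilon\le1.372$ and $E\le0.871g+1.47$. Thus $Q\le1.47$ for $\vartheta\le1/2$, and Sturm comparison gives $|u|\ge|u(\pi)|\cos(\sqrt{1.47}\,\vartheta)$ there. Hence

$$\tfrac13=M_2\ge u(\pi)^2\int_0^{1/2}(1-2.47\vartheta^2)\,d\vartheta,$$

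so $u(\pi)^2<0.84$. Equation (16) would require $2.64(\varepsilon-1)\ge2(\varepsilon-1)+0.619$, which is false for $\varepsilon\le1.372$. Even levels therefore satisfy (i).

*Odd levels with $\varepsilon>0.691$.* If $g\le10$, then $E>9$, and Eq. (5) gives $\eta<0.116$. Equation (6) then gives $E\le9$, a contradiction. So $g>10$, and Eq. (6) gives $\varepsilon<0.9$.

Suppose $\theta_L\ge2$. Equation (9) gives $\eta<0.04252$, and then Eq. (6) gives $\varepsilon<0.8023$. A second use of Eq. (9) gives $g>61$. For $\vartheta\le0.639$ we now have $Q\le0$, so $|u|\ge|u'(\pi)|\vartheta$. Also $\rho\ge2-\pi\vartheta+\vartheta^2/2$. Integrating over this interval,

$$\langle\rho\rangle\ge0.0536\,u'(\pi)^2>\pi\eta\,u'(\pi)^2 .$$

Equation (16) then implies $2\varepsilon<C_0$, a contradiction. Hence $\theta_L<2$.

At $\theta_L$ we have $W_\varphi=\theta_LF/s\le2.2(\lambda+2\varepsilon)Y$. With $w=1-3ax$, the relation $\int_0^{\theta_L}pu^2=0$ says that $\int_0^{\theta_L}w(1+3a^2-w)u^2=0$. This gives $\int_0^{\theta_L}wu^2\ge0$, that is, $\int_0^{\theta_L}u^2\ge3aY$. Equation (15) therefore implies

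$$2.2(\lambda+2\varepsilon)\ge3+\tfrac{\pi-2}6\lambda+3a(2\varepsilon-C_0).$$

For $a\ge0.6$ we have $\lambda\le-2/15$, and the left side falls short by more than $0.06$ when $\varepsilon<0.9$. This proves (ii).

## III. Analytical Solution of the Moment System

### Reduction to an algebraic inequality

Let $L\ge2$ and $\theta_1\le\theta\le\theta_L$. We introduce

$$\sigma=\frac1a+3a>3.464,\qquad z=a+c,\qquad e=\varepsilon-a,\qquad r=z+e=\varepsilon+c,$$

$$d=\frac{aF}{Y}=1-a^2+2ae-\frac{a\eta}2 .$$

By Eqs. (7) and (8), $0<z<\sigma/3$ and $e>0$. Also $d>0$ and $p(c)=z(\sigma-3z)$.

Subtracting suitable multiples of $x$ and $p$ from a cubic produces a double root at $-a$. Thus

$$T-2.28\,\ell_1=-\frac{T_0}{a}\,x+\mu p+(x+a)^2(0.6x+C),$$

where $T_0$ is the value of the left side at $x=-a$. Adding three times the constant coefficient to the coefficient of $x^2$ gives $(1+3a^2)C=4.56\xi-1.2a$.

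The condition $C\ge0.6$ is $7.6\xi\ge1+2a+3a^2$. It holds in case (i), where $\xi\ge0.828a$, and in case (ii), where $\xi>0.59$ and $a<0.6$. The last term of the decomposition is therefore nonnegative on $[-1,1]$.

We integrate against $u^2$ over $[\theta,\pi]$, using $\langle x\rangle_\theta=-Y$, $\langle p\rangle_\theta=0$ and

$$-\langle\ell_1\rangle_\theta=W_{sx}=cF+\eta\left(s^2uu'-\tfrac32scu^2\right).$$

Direct evaluation gives $T_0/d=1/a+0.72a-\beta$, where

$$\beta=\frac{P_0e+P_1\eta}{d},\qquad P_0=10.56a^2-2.56,\qquad P_1=4.06-9.48a^2. \tag{17}$$

For any $b\ge\beta$, set $\kappa=\sigma-2.28z-b=1/a+0.72a-2.28c-b$. Since $F>0$, we obtain

$$U\ge\kappa F-2.28\,\eta\left(s^2uu'-\tfrac32scu^2\right)-p(c)su^2 .$$

Now $F=s\,(ru^2+\eta u'^2-\tfrac12\eta u^2)-\eta cuu'$, so the right side is a quadratic form in $(u,u')$. Its discriminant shows that it is nonnegative if $\kappa>0$ and

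$$G\ge\eta f, \tag{18}$$

where

$$G=e\kappa+z(0.72z-b),\qquad f=\frac\kappa4+\frac\kappa{4s^2}+\frac{1.3s^2}\kappa-2.28c .$$

We will always take $b\le0.49$. Then $\kappa>0.24\sigma-b>0.34$, and only Eq. (18) needs checking.

### Bounds on $\beta$ and $f$

In case (i) we have $\beta\le0.3$. This statement is the inequality

$$(P_0-0.6a)e+(P_1+0.15a)\eta\le0.3(1-a^2),$$

which is linear in $(e,\eta)$. If the coefficient of $\eta$ is negative, then $e<0.031$ and the inequality is immediate. Otherwise it suffices to test $(e,\eta)=(0,0.172a)$ and $(0.691-a,0.119)$. The respective margins are the cubics

$$0.3-0.69832a-0.3258a^2+1.63056a^3,\qquad 1.58582-2.16325a-7.06884a^2+10.56a^3 .$$

Their minima for $a>0$ exceed $0.06$ and $0.01$.

In case (ii) put $y=\varepsilon-0.6\in(0.09,0.3)$. Then $\beta\le0.19+y$. The worst case is $\eta=0.1$, and with $y_1=y-0.09$ the quantity $(0.19+y-\beta)d$ equals

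$$(10.56a^3-7.1784a^2-2.1876a+1.6404)+(3.56+1.89a-13.56a^2)y_1+2ay_1^2 .$$

The first bracket exceeds $0.016$. The second is negative only for $a>0.58$, where it exceeds $-0.19$. The last two terms together therefore exceed $-0.008$.

Next, for $0.28\le b\le0.49$ we have

$$f\le2.3\qquad(0\le c\le0.8). \tag{19}$$

Indeed, in both cases $1.6\le\kappa+2.28c\le2.96$. The upper bound gives $\kappa/(4s^2)\le0.75+0.1c$, so

$$f\le0.75+\frac\kappa4+\frac{1.3(1-c^2)}\kappa-2.18c .$$

For $1\le\kappa\le2.96$ this is at most $2.3$. For $0.34\le\kappa\le1$, replace $c$ by its lower bound $(1.6-\kappa)/2.28$. The result is convex in $\kappa$, with endpoint values below $2.29$ and $1.64$.

For the same range of $b$, Eq. (18) holds outright when $c\ge0.8$. There $z>1.133$, so $G>0.36$. Also $\kappa<1.14$, and the terms of $f$ other than $\kappa/(4s^2)$ have a negative sum. Sturm comparison gives $\theta\ge\theta_1\ge\pi/(2\sqrt{E+g})$. With $s\ge0.932\,\theta$ this yields $\eta/(4s^2)<0.222$, so $\eta f<0.26$.

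### Case (i)

For $0\le c\le0.691$ we have $\Delta\le1.1041r$. For $c\le0$, the ratio $\Delta^3/r^2$ increases with $c$, because $r/\Delta\ge\sqrt{1-\varepsilon^2}>2/3$. Equation (9) therefore gives

$$\eta\le0.174r^3\quad(0\le c\le0.691),\qquad \eta\le0.121r^2\quad(r\le0.691). \tag{20}$$

Suppose first that $r\ge0.691$, so that $c\ge0$. We take $b=0.3$ and may assume $c\le0.8$. Put $r_1=\min(r,0.93)$. If $z\le r_1$, then

$$G\ge(r_1-z)(3.164-2.28z)+z(0.72z-0.3).$$

The right side decreases in $z\le r_1$, so $G\ge r_1(0.72r_1-0.3)$. The same bound is immediate if $z>r_1$.

For $0.691\le r\le0.93$ this bound exceeds $2.3\times0.174r^3$. For $r\ge0.93$ it exceeds $2.3\times0.119$. By Eqs. (19) and (20), Eq. (18) holds.

Now suppose $r\le0.691$, so that $\eta<0.06$. We take $b=\max(\beta,0)\le0.3$. From $d\ge1-a^2-0.03a+2ae$ we get $P_1/d\le3.5$.

If $P_0>0$, then $e<0.2$, and the corresponding bound on $P_0/d$ is largest at $a=0.691-e$. There

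$$5d-(1+12e)P_0\ge0.026-1.23e+149e^2-127e^3>0 .$$

Thus $P_0e/d\le5e/(1+12e)\le0.722\sqrt e$. It follows that

$$bz\le0.722\sqrt e\,z+3.5\eta z\le0.75e+0.174z^2+3.5\eta z,$$

and hence

$$G+3.5\eta z\ge e(2.414-2.28z)+0.546z^2\ge0.546r^2. \tag{21}$$

On the other hand, with $\nu=(1+s^{-2})/4$,

$$f+3.5z\le\nu(\sigma-2.28z)+2.28a+1.22z+\frac{1.3s^2}{3.164-2.28z}.$$

The right side is separately convex in $a\in[\frac13,0.691]$, $z\in[0,0.691]$ and $s^2\in[0.5225,1]$. Its largest corner value occurs at $(a,z,s^2)=(0.691,0,0.5225)$ and is below $4.36$. By Eq. (20), $\eta(f+3.5z)\le0.528r^2$. Comparison with Eq. (21) proves Eq. (18).

### Case (ii)

We take $b=0.19+y$. Since $e=y+0.6-a\ge y$,

$$G\ge G_1(z):=y(3.274-y)-(3.28y+0.19)z+0.72z^2\ge2.84y-4.74y^2-0.0126. \tag{22}$$

The last expression is concave in $y$. It exceeds $0.204$, $0.365$ and $0.412$ at $y=0.09$, $0.2$ and $0.3$ respectively.

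Suppose $c\le0$. Then $c>\cos2>-0.4162$ and $1.6\le\kappa\le3.72$, which gives $f\le3.36$. For $y\ge0.2$, Eq. (18) follows from $\eta<0.1$. For $y\le0.2$, Eq. (9) gives

$$\eta f\le3.36\,\frac{\arcsin^3(0.6+y)}{\sqrt{60}} .$$

This is convex in $y$, and is below $0.192$ at $y=0.09$ and below $0.346$ at $y=0.2$. It therefore lies under the concave bound in Eq. (22).

Finally suppose $0\le c\le0.8$. Then $\eta f\le0.23$, so Eq. (22) settles $y\ge0.2$. For $y\le0.2$ we claim that $G\ge G_1(0.6)>0.25$.

If $z\ge0.6$, the claim holds because $G_1$ is increasing there. If $z\le0.6$, then $a\le z$ and $\kappa\ge1.6$. Hence $G\ge G_1(z)+1.6(0.6-z)\ge G_1(0.6)$.

This proves $U\ge0$ in all cases. By Eq. (12), **every critical point at $g>0$ has $E''<0$.**

### Thresholds and dynamics

A smooth function on $(0,\infty)$ whose critical points are all nondegenerate maxima has at most one of them. The lowest level of each parity is concave with $E'(0)=0$, so it has none, and $E'<0$ for $g>0$.

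For the other levels the standard expansions [11] are

$$E_1^+=1+\tfrac5{12}g^2+O(g^4),\qquad E_n^\pm=n^2+\frac{g^2}{2(4n^2-1)}+O(g^4)\quad(n\ge2).$$

These levels rise at first. They tend to $-\infty$ as $g\to\infty$, by the min–max principle with trial functions supported near $\theta=0$. Each therefore has exactly one critical point, which proves A).

Since $E/g$ decreases, Eq. (14) also gives a simple test. A level with $L\ge2$ is inverted whenever $E\ge0.9g$, and an even one whenever $E\ge0.691g$.

For B), the overlap $|\langle u|\psi(t)\rangle|$ is conserved. The projectors on $u$ and $\psi(t)$ thus remain at trace distance $2\delta$, and Eq. (2) follows because $\langle u|e^{i\theta}|u\rangle=-h$. For $\delta<h/2$ the centre of mass stays above the pivot for all time, within an angle $\arcsin(2\delta/h)$ of the upward vertical. The variance about $\pi$ satisfies $V\le1-h+2\delta<1$.

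For the converse, note that $\cos\theta$ preserves parity and that the spectrum in each parity is simple. The long-time average of the height is therefore the average of the level heights, weighted by their populations. It can be positive only if an inverted level is populated.

The oscillations can be written down exactly. Choose an eigenstate $\tilde u$ of the opposite parity with $s_0=\langle\tilde u|\sin\theta|u\rangle\ne0$, which is possible by completeness. The relation $[H,\partial_\theta]=-g\sin\theta$ shows that its energy $\tilde E$ differs from $E$. For $\psi(0)=u\cos\alpha+\tilde u\sin\alpha$,

$$-\langle\cos\theta\rangle=h\cos^2\alpha+\tilde h\sin^2\alpha,\qquad \langle\sin\theta\rangle=s_0\sin2\alpha\,\cos\big[(\tilde E-E)t\big].$$

For small $\alpha\ne0$, the centre of mass oscillates harmonically at a fixed height above the pivot.

For C), set $g=\gamma n^2$. Weyl's law gives $E_n^\pm/n^2\to\mathcal E(\gamma)$, where

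$$\int_0^\pi(\mathcal E+\gamma\cos\theta)_+^{1/2}\,d\theta=\pi .$$

Below the separatrix, $\mathcal E'=1-2\mathbf E(k)/\mathbf K(k)$. Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals, and $k^2=(1+\mathcal E/\gamma)/2$ decreases with $\gamma$. Since $\mathbf E/\mathbf K$ decreases with $k$, the function $\mathcal E$ has a strict maximum where $2\mathbf E=\mathbf K$. The root $k_*\approx0.9089$ is the modulus of Euler's figure-eight elastica, and the maximum is at

$$\gamma_*=\frac{\pi^2}{2\,\mathbf K(k_*)^2\,(2k_*^2-1)^2}\approx2.153. \tag{23}$$

For each small $\epsilon>0$ and all large $n$, the level is higher at $\gamma_*n^2$ than at $(\gamma_*\pm\epsilon)n^2$. By A), its unique maximum lies between the latter two points. This proves C). In particular, inverted levels exist at every $g>0$.

## IV. Conclusion

We close by comparing with the Kapitza pendulum [12]. When the pivot vibrates vertically with small amplitude $A$ and high frequency $\Omega$, the inverted position is stable for

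$$A\Omega>\sqrt2\,\omega l .$$

Restoring dimensions in Eq. (23), our criterion at large $n$ becomes

$$\frac{n\hbar}{ml}>\sqrt{\frac2{\gamma_*}}\;\omega l\approx0.96\,\omega l .$$

In both systems a velocity must exceed a fixed multiple of $\omega l$. The quantum velocity $n\hbar/ml$ takes the place of the velocity of the pivot.

The mechanisms differ. Kapitza's drive creates a minimum of an effective potential, in which a point mass can rest. Here there is no drive. An inverted state is an extended wave function with its centre of mass above the pivot, and its stability follows from unitarity. Its classical counterpart is a stationary ensemble on an orbit that lingers near the top. Strong concentration at the top occurs for the semiclassical separatrix states of Ref. [4].

Compared with Ref. [8], the stabilization found here holds in the exact dynamics, lasts for all time, and has $V<1$. For each level above the lowest of its parity, it is lost exactly once as gravity increases and never returns. We have treated only $2\pi$-periodic wave functions, so the odd-order Mathieu characteristic values are not covered.
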